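# Dense rainbows: symmetry breaking and the cross section of chaotic scattering with three degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scattering map of Jung, Zapfe, Merlo and Seligman for every strength $0<A<1$ of the symmetry breaking. Above explicit thresholds in the action $L_m-L$, and for beams that are not too fast, we prove three results. The stripes of the scattering functions survive to a level of the hierarchy of order $1/A$. The beam nevertheless accumulates on every layer of the stack of tangles. The rainbow singularities are dense in the open set of final states accessible to indirect trajectories, and nowhere dense outside its closure. This open set contains a wedge that does not shrink as $A\to0$, and the cross section is not square integrable near any of its points.

**Keywords:** chaotic scattering, symmetry breaking, rainbow singularities, Arnold diffusion

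## 1. Introduction

With two degrees of freedom, a chaotic saddle typically leaves a fractal set of rainbow singularities in the cross section [1]. Jung, Zapfe, Merlo and Seligman [2, 3] extended this picture to one open and two closed degrees of freedom. A rotationally symmetric system is a stack of two dimensional tangles, one for each angular momentum $L$. They argued from transversality and numerical evidence that weak symmetry breaking affects only high levels of the hierarchy, and that the cross section shows a fractal of ring shaped caustics. Later work applied this idea to other systems and to the inverse problem [4–6]. These studies are numerical or rest on genericity arguments, and we know of no theorem on the size of the complete rainbow set. Chaos alone does not decide the question: in the $n$-centre problem at high energy the cross section can be smooth away from exceptional directions [7].

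Here we treat the map of [2, 3] rigorously, without assuming that the symmetry breaking is small. Theorem 1 proves a quantitative form of the robustness proposed there. Theorem 2 shows that the layers of the stack are nevertheless all connected above a threshold. The main result, Theorem 3, shows that the rainbows are dense in a two dimensional region and identifies this region above a threshold.

Our strategy is to follow trajectories that make long excursions down the channel. Each passage through the obstacle changes $L$, and the angle accumulated during the next excursion selects its new value. This is Arnold's mechanism [8], which has been established at a parabolic infinity in perturbative regimes of the three body problem [9, 10]. Robust transitivity for small generic perturbations of product maps is proved in [11]. We replace transversality by a variant of topological windows [12]. Degree arguments at a parabolic infinity also appear in [13], and coding by excursion times is classical [14]. These works do not treat cross sections. The additional step here is to move one layer of the stack until its image just misses a prescribed final state. The nearest point of the image then produces a rainbow.

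## 2. The homoclinic tangle with broken symmetry

The map of [2, 3] alternates the free flight $z\mapsto z+p$, $\phi\mapsto\phi+L$ with the kick generated by
$$G=zp'+\phi L'-(L_m-L')(1+A\cos\phi)\,e^{-z^2}.$$
Put $K=L_m-L$, $W(z)=e^{-z^2}$ and $f(z)=2zW(z)$. We record the state $x_n=(z_n,p_n,\phi_n,K_n)$ just before kick $n$. Then
$$
\begin{aligned}
K_n&=K_{n+1}\,(1-AW(z_n)\sin\phi_n),\\
p_{n+1}&=p_n-\kappa_nf(z_n),\qquad \kappa_n=K_{n+1}(1+A\cos\phi_n),\\
\phi_{n+1}&=\phi_n+(1+A\cos\phi_n)W(z_n)+L_m-K_{n+1},\\
z_{n+1}&=z_n+p_{n+1}.
\end{aligned}\tag{1}
$$
For $0<A<1$ this is a diffeomorphism of the region $K>0$. It commutes with the mirror $\iota:(z,p)\mapsto(-z,-p)$. We identify a state $x$ with $x_0$ and treat $\phi$ as real unless stated otherwise. Throughout,
$$\lambda=\frac1{1-A},\qquad a=\lambda-1=A\lambda,\qquad b=\frac{10}3,\qquad k_{\min}=b\lambda^4 .$$
Note that $k_{\min}>13a$.

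An orbit is *free in the future* if $p_n\to p_+\ne0$. Its kicks then decay like a Gaussian in $n$. By standard short range scattering theory, this is an open condition, and $p_n$, $K_n$ and the reduced phases converge locally uniformly to smooth asymptotic coordinates. The same holds in the past. We write $p_\pm,K_\pm$ for the limits as $n\to\pm\infty$.

By (1), a kick changes $K$ by a factor between $1/\lambda$ and $\lambda$, and
$$2|z_n|\,|K_{n+1}-K_n|\le a\,|p_{n+1}-p_n|.\tag{2}$$

**Lemma 1.** (i) If $z_r,\dots,z_s>0$, then, with $t^\pm=\max(\pm t,0)$,
$$\sum_{n=r}^s|K_{n+1}-K_n|\le\frac a2\left(\frac{p_r^+}{z_r}+\frac{p_{s+1}^-}{z_s}\right).$$
(ii) Suppose $p_r,\dots,p_{s+1}$ have the same strict sign, and let $c\in[r,s]$ minimize $|z_c|$. The kicks $r,\dots,c-1$ cause a total variation of $K$ of at most $a$, and so do the kicks $c+1,\dots,s$.

*Proof.* (i) The momentum decreases. If kick $n$ changes $p^+$, then $z_n\ge z_r$. If it changes $p^-$, then $z_n\ge z_s$. Now sum (2).

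(ii) For positive momenta, $p_{c+1}\le2z_{c+1}$ and $p_c\le-2z_{c-1}$. Apply (i) and its mirror image. ∎

**Lemma 2.** Let $P\ge5/2$. If $z_0\ge-\frac12$, $p_1=P$ and $K_1\le P^3/2$, then $p_n\ge P/2$ for all $n\ge1$. If $z_0\le\frac12$, $p_0=P$ and $K_0\le P^3/2$, then $p_n\ge P/2$ for all $n\le0$.

*Proof.* Suppose $p_1,\dots,p_n\ge P/2$. For $1\le j\le n$ we have $z_j\ge t_j:=P-\frac12+(j-1)P/2\ge2$. Each kick multiplies $K$ by at most $1/(1-W)$, and $\sum W(t_j)<0.019$. Hence $\kappa_j\le2.04K_1\le1.02P^3$.

The quantity $P^2\sum f(t_j)$ decreases with $P$ and is below $0.46$ at $P=5/2$. The total loss of momentum is thus below $0.47P$, which closes the induction. The same bounds hold backward in time. ∎

**Lemma 3.** Let $|z_0|=\frac12$ and $K=\max(K_0,K_1)\ge b\lambda^2$. Then $|p_1-p_0|>5/2$. Moreover:

(i) if $z_0=-\frac12$ and $p_0\ge0$, then $z_1>2$ and $p_n\ge0.38K/\lambda^2$ for all $n\ge1$;

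(ii) if $z_0=\frac12$ and $p_1\ge0$, then $z_{-1}<-2$ and $p_n\ge0.38K/\lambda^2$ for all $n\le0$.

*Proof.* The size of the kick is
$$q=\kappa_0e^{-1/4}\ge0.778\,K\,\frac{1-A}{1+A}\ge\frac{0.778K}{\lambda^2}>\frac52 .$$
Since $(1-A)(1+A)^3\le27/16$, we also have $q^3\ge0.47\,b^2\frac{16}{27}K>2K$. Apply Lemma 2 with $P\ge q$. ∎

We now consider excursions. Let $k\ge k_{\min}$, $|z_0|\le\frac12$ and $K_0\ge k-6a/5$. If $z_1,\dots,z_{N-1}>\frac12$ and $z_N\ge-\frac12$, Lemma 1 gives
$$|K_n-K_1|\le2a,\qquad K_n\ge k/\lambda-3.2a\ge k/\lambda^2\qquad(1\le n\le N).\tag{3}$$
If the excursion lands exactly at $z_N=\frac12$, then $p_N\le1$, so Lemma 3 gives
$$z_{N+1}<-1.\tag{4}$$
For $N\ge2$ define
$$v_N=\begin{cases}\max(z_N,-1)&\text{if }z_1,\dots,z_{N-1}>\frac12,\\-1&\text{otherwise.}\end{cases}$$
By (4), $v_N$ is continuous on these initial states.

Let $U(k)$ be the set of states with $z_0\le\frac12$, $z_n<-\frac12$ for all $n<0$, $p_-=0$ and $K_-=k$. This is the initial part of the unstable manifold of the circle $K=k$ at $z=-\infty$. It takes the place of one layer of the stack.

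**Lemma 4.** Let $k,k_j\ge k_{\min}$.

(i) If $k_j\to k$ and $x^j\in U(k_j)$ have bounded $(z_0,\phi_0)$, then a subsequence converges to a point of $U(k)$.

(ii) On $U(k)$ we have $z_n\to-\infty$ as $n\to-\infty$. There is $Z=Z(k)$ such that a state of $U(k)$ with $z_0\le-Z$ is determined by $(z_0,\phi_0)$.

*Proof.* (i) On $U(k)$ and for $n\le0$, the momenta are positive and Lemma 1 gives $|K_n-k|\le a\min(1,p_n)$. Lemma 2 bounds $p_0$, so a subsequence converges. The limit has $z_n\le-\frac12$ for $n<0$, and Lemma 3(i) excludes equality. It has $p_-=0$, because being free in the past is an open condition. The bound on $K_n$ passes to the limit and gives $K_-=k$.

(ii) The first assertion follows from $\sum_{n<0}\kappa_n|f(z_n)|=p_0<\infty$. For the second, put $u_m=-z_{-m}$, $\theta_m=\phi_{-m}$, $h_m=K_{-m}$ and $c_m=\kappa_{-m}$. Then
$$u_{m+1}-2u_m+u_{m-1}=-c_mf(u_m),\qquad u_{m+1}-u_m\downarrow0.\tag{5}$$
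Constants $C,C_1$ below depend only on $A$ and $k$. In particular $1/C\le c_m\le C$.

Summing (5) twice gives $(m-l)^2W(u_m)\le C(1-u_l/u_m)$ for $m>l\ge0$. The choice $l=0$ shows $W(u_m)\le C(m+1)^{-2}$. Now take $l=\lfloor m/2\rfloor$. Either $u_m-u_l\le1$, so that $1-u_l/u_m\le1/Z$, or else $W(u_m)\le e^{-2Z}W(u_l)$. In both cases, with $\varepsilon=C/Z$ and $Z$ large,
$$W(u_m)\le\frac{\varepsilon}{(m+1)^2},\qquad u_m\ge\zeta_m:=\sqrt{\ln\frac{(m+1)^2}{\varepsilon}}\ge1 .$$

Let $\delta$ denote the difference between two such orbits with $\delta u_0=\delta\theta_0=0$. Set
$$w_m=\zeta_m\sqrt{m+1},\qquad\rho=\sup_m\frac{|\delta\theta_m|+(m+1)|\delta h_m|}{w_m}.$$
This is finite, because (1) gives $|h_m-k|\le C/(m+1)$ and hence $|\delta\theta_m|\le C\ln(m+2)$.

We have $|\delta\ln c_m|\le C_1\rho w_m$, while $(\ln f)'\le-\zeta_m$ on $[\zeta_m,\infty)$. By (5), the sequence $\delta u_m-C_1\rho\sqrt{m+1}$ therefore has positive second difference wherever it is positive. It starts nonpositive. If it ever became positive it would grow at least linearly, contradicting $\delta u_m=o(m)$. Exchanging the two orbits, we obtain
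$$|\delta u_m|\le C_1\rho\sqrt{m+1},\qquad|\delta W(u_m)|\le f(\zeta_m)|\delta u_m|\le\frac{C\varepsilon\rho w_m}{(m+1)^2}.$$
Sum the equation for $K$ from infinity and the equation for $\phi$ from zero:
$$|\delta h_m|\le C\varepsilon\rho\sum_{j>m}\frac{w_j}{(j+1)^2}\le\frac{C\varepsilon\rho w_m}{m+1},\qquad|\delta\theta_m|\le C\varepsilon\rho\sum_{j\le m}\frac{w_j}{j+1}\le C\varepsilon\rho w_m .$$
Thus $\rho\le C\varepsilon\rho$. For large $Z$ this forces $\rho=0$, and then $\delta u_m=0$. ∎

**Lemma 5.** For a sequence $N\to\infty$, let $x^N$ lie in a compact set of states with $|z_0|\le\frac12$ and $K_0\ge k_{\min}-6a/5$. Suppose that $x^N$ has $z_1,\dots,z_{N-1}>\frac12$, and that $z_N$ stays in a compact subset of $[-\frac12,\infty)$. Along a subsequence,
$$x^N\to x,\qquad\iota x^N_N\to x'\ (\text{angle mod }2\pi),\qquad\phi_N/N\to L_m-K_+(x),$$
where $x$ has $z_n>\frac12$ for all $n\ge1$, and $x'\in U(K_+(x))$.

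*Proof.* The actions are bounded by (3). We have $p_N\le p_1$, and Lemma 2 bounds $p_N$ below because $p_1>0$. So limits $x,x'$ exist. The inequalities for their positions stay strict by (4).

The future momenta of $x$ and the past momenta of $x'$ are monotone, with nonnegative limits. If $p_+(x)>0$, then $z_N\to\infty$. If $p_-(x')>0$, nearby orbits have never turned around. Both are impossible, so both limits vanish.

By Lemma 1, the variation of $K$ between times $M$ and $N-M$ is at most $a(|p_M|+|p_{N-M+1}|)$. This tends to zero when first $N$ and then $M$ tend to infinity. Hence $K_-(x')=K_+(x)$, and the mean of $K_1,\dots,K_N$ tends to this value. Finally, $\sum_{n=1}^{N-1}W(z_n)$ is bounded by a constant times $p_1-p_N$. Equation (1) now gives the limit of $\phi_N/N$. ∎

Next we need a topological notion of crossing. Let $X$ be a compact metric space with a continuous map $(\xi_1,\xi_2)$ into a rectangle $I_1\times I_2$. Its *faces* are the sets where $\xi_i$ equals an endpoint of $I_i$. We say that $X$ *spans* the rectangle if every continuous $g:X\to\mathbb R^2$ has a zero whenever $g_i\le0$ on one $\xi_i$-face and $g_i\ge0$ on the other, for $i=1,2$. A rectangle spans itself by the Poincaré–Miranda theorem. A spanning set maps onto its rectangle.

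**Lemma 6 (cutting).** Suppose $X$ spans $I_1\times I_2$. Let $v$ be continuous, with $v\le c$ on one $\xi_1$-face and $v\ge d>c$ on the other. Then $X'=\{c\le v\le d\}$ spans $[c,d]\times I_2$ by $(v,\xi_2)$.

*Proof.* Let $g$ on $X'$ have the required signs, say $g_1\le0$ at $v=c$. By Tietze's theorem, extend $g_1|_{v=c}$ to a nonpositive function on $\{v\le c\}$ and add $v-c$. Proceed likewise on $\{v\ge d\}$. Extend $g_2$ first to the $\xi_2$-faces, keeping its signs, and then to $X$. The extended map has a zero, and $g_1\neq0$ outside $X'$. ∎

Let $Q=[-\frac12,\frac12]\times[-\frac{3\pi}2,\frac\pi2]$. A state lies *over* a rectangle if its $(z_0,\phi_0)$ belongs to it. Let $Y(k)$ be the part of $U(k)$ over $Q$.

A *window at* $k\ge k_{\min}$ is a compact set of states that spans $Q$ by $(z_0,\phi_0)$ and satisfies
$$p_0>0,\qquad|K_0-k|\le6a/5,\qquad p_1<0\ \text{ whenever }z_0=\tfrac12 .$$
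On the face $z_0=\frac12$ we have $v_N=-1$. On the face $z_0=-\frac12$, Lemma 3 gives $v_N\ge N$.

If a state of the window has $z_n>\frac12$ for all $n\ge1$, then
$$K_+\ge k/\lambda^2,\qquad\text{and}\qquad\pm(K_+-k)>Ak/20\ \text{ if }\sin\phi_0=\pm1 .\tag{6}$$
The first bound is (3). For the second, use $|K_+-K_1|\le a$, $K_1\ge b\lambda$ and $K_1\ge K_0/2\ge0.45k$:
$$\pm(K_+-k)\ge0.778AK_1-2.2a\ge0.118AK_1>Ak/20 .$$

**Proposition 7.** Let $X$ be a window at $k$, and let $k'\ge k_{\min}$ satisfy $|k'-k|\le Ak/20$. Choose integers $j_N$ with $2\pi j_N-N(L_m-k')$ bounded. Write $\hat x_N$ for $\iota x_N$ with its angle lowered by $2\pi j_N$. For a compact rectangle $R\subset(-\infty,\frac12]\times\mathbb R$, put
$$X_N(R)=\{\hat x_N\text{ over }R:\ x\in X,\ |\phi_0|\le\tfrac\pi2,\ z_1,\dots,z_{N-1}>\tfrac12\}.$$

(i) For large $N$, $X_N(R)$ spans $R$, and the states $x$ involved have $|z_0|<\frac12$ and $|\phi_0|<\frac\pi2$. Every sequence of points of $X_N(R)$ with $N\to\infty$ has a subsequence converging to a point of $U(k')$.

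(ii) Every state of $U(k')$ over the interior of $R$ is a limit of points of $X_N(R)$.

(iii) $X_N(Q)$ is a window at $k'$ for large $N$, and so is $Y(k')$.

*Proof.* (i) Cut $X$ to $|\phi_0|\le\pi/2$. Then cut by $-v_N$ to the first side of $R$, which for large $N$ removes both $z_0$-faces. By Lemma 5, every limit of $(\phi_N-2\pi j_N)/N$ on the resulting sets equals $k'-K_+(x)$ for a limit state $x\in X$. By (6), $\phi_N-2\pi j_N$ thus tends uniformly to $\mp\infty$ on the faces $\phi_0=\pm\pi/2$. A third cut, by this function, yields $X_N(R)$. On this last set the function is bounded, so $K_+(x)=k'$ in Lemma 5.

(ii) Iterate the given state backward $M$ times, until its position is below $-Z(k')$. Apply (i) at time $N-M$, with the integers $j_N$. It supplies states with exactly the position and angle of this preimage. All their limits lie in $U(k')$, so by Lemma 4(ii) they converge to the preimage. Now iterate forward $M$ times.

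(iii) On $U(k')$ we have $|K_0-k'|\le a$, so (i) gives the bound on the action. The condition at $z_0=\frac12$ follows from Lemma 3(ii), because the orbits of $X_N(Q)$ have turned around and those of $Y(k')$ have $p_-=0$. To see that $Y(k')$ spans $Q$, extend a map $g$ on it to all states over $Q$, keeping its signs. It has a zero on each $X_N(Q)$, and these zeros accumulate in $Y(k')$. ∎

## 3. How the broken symmetry shows in the scattering functions

The beam $B$ consists of the states with
$$z_n-np_{in}\to\chi,\qquad\phi_n-nL_{in}\to\psi\qquad(n\to-\infty).$$
We give it the topology of the $(\chi,\psi)$ plane. Its quotient by the map and by $\psi\mapsto\psi+2\pi$ is the torus of incoming asymptotes. The scattering function $S=(p_+,K_+)$ is smooth on the set of orbits that are free in the future. The angular momentum transfer is $\Delta L=K_{in}-K_+$, where $K_{in}=L_m-L_{in}$. From now on we assume
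$$K_{in}\ge\frac{10}{3(1-A)^4},\qquad0<p_{in}\le\frac{(1-A)^2}{3}K_{in}.\tag{7}$$

A *beam window* is a window that is a compact subset of $B$ or $\iota B$, and whose points over the interior of $Q$ are interior points of this subset.

To construct one, put $v=\min(z_0,1)$ if $z_n<-\frac12$ for all $n<0$, and $v=1$ otherwise. Like $v_N$, this function is continuous, by Lemmas 1 and 3(i). It is below $-\frac12$ for very negative $\chi$. It equals $1$ for $\chi\ge p_{in}$, because attraction gives $z_n\ge\chi+np_{in}$ on the incoming side. Moreover $\phi_0-\psi$ is bounded when $\chi$ is bounded. Cutting a large rectangle by $v$ and then by $\phi_0$ gives a set that spans $Q$.

Where $|v|\le\frac12$ we have $p_0>0$ and $|K_0-K_{in}|\le a$. If $z_0=\frac12$ and $p_1\ge0$ there, Lemma 3(ii) gives $p_{in}\ge0.38\cdot0.9\,K_{in}/\lambda^2$, contrary to (7). We have therefore found a beam window at $K_{in}$.

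The *level* of an orbit is the number of times it turns around. An orbit has *itinerary* $(N_1,\dots,N_m)$ if exactly $m+1$ of its kicks lie in $|z|\le\frac12$, all of them strictly inside, at successive time intervals $N_1,\dots,N_m$.

**Theorem 1.** Assume (7), and let
$$1\le m\le1+\frac{\ln(K_{in}/k_{\min})}{2\,|\ln(1-A)|}.$$
For all integers $N_1,\dots,N_m\ge2$, the domain of $S$ contains a closed curve that runs once around the $\psi$ direction and whose orbits all have level $m$ and itinerary $(N_1,\dots,N_m)$.

*Proof.* Take any path joining the two ends of the cylinder $(\chi,\psi\bmod2\pi)$. It has a subpath on which $v=z_0$ runs through $[-\frac12,\frac12]$. At the ends of this subpath $v_{N_1}\ge2$ and $v_{N_1}=-1$. So on a smaller subpath $v_{N_1}=z_{N_1}$ runs through $[-\frac12,\frac12]$.

Apply $\iota$ and repeat. The condition at $z=\frac12$ holds by Lemma 3(ii), since the orbit has already turned. By (3), the action after $i$ excursions is at least $K_{in}\lambda^{-2i}$, so $m$ repetitions are possible.

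Let $\Gamma_\eta$ be the compact set of initial conditions that make these $m$ excursions and end at the mirrored position $-\frac12+\eta$. We have shown that it meets every such path. By Lemma 3(i) and compactness, for small $\eta>0$ its orbits then escape freely without turning. They have the stated level and itinerary, and so do nearby orbits. A small compact neighbourhood of $\Gamma_\eta$ with smooth boundary separates the ends of the cylinder. One of its boundary circles is therefore not contractible. ∎

**Theorem 2.** Assume (7). For every $k\ge k_{\min}$, both $B$ and $\iota B$ accumulate on all of $U(k)$. Each contains beam windows that approach $Y(k)$ in the sense of Proposition 7(i) and (ii), and whose orbits have turned at most $21|\ln(k/K_{in})|/A+2$ times in the past.

*Proof.* We have $\ln(1+A/20)\ge A/21$. For any integer $n>21|\ln(k/K_{in})|/A$, the geometric progression from $K_{in}$ to $k$ in $n$ steps therefore satisfies the hypothesis of Proposition 7 at each step. The strict inequalities in part (i) show that beam windows lead to beam windows. Each step adds one turn and exchanges $B$ with $\iota B$. Use the two smallest values of $n$. ∎

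In particular, for every $k\ge k_{\min}$ the set $Y(k)$ is a window, and $U(k)$ contains a state with any prescribed $z_0\le\frac12$ and $\phi_0$. This gives continuity in $k$.

**Lemma 8.** Let $k_j\to k$ with $k_j\ge k_{\min}$. Every $x\in U(k)$ with $z_0<\frac12$ is a limit of states $x^j\in U(k_j)$.

*Proof.* Take a preimage of $x$ beyond $-Z(k)$, and states of $U(k_j)$ with the same position and angle. By Lemma 4 they converge to this preimage. Iterate forward. ∎

## 4. How the broken symmetry shows in the doubly differential cross section

The cross section is the image under $S$ of the uniform measure on the incoming torus. Up to normalization, its density is
$$\sigma(y)=\sum_{S(\chi,\psi)=y}\frac1{|J(\chi,\psi)|},\qquad J=\det\frac{\partial S}{\partial(\chi,\psi)} .$$
A *rainbow point* is a value of $S$ at a zero of $J$.

Call an orbit *direct* if all its momenta have the same strict sign, and *indirect* otherwise. Unless $z_n\equiv0$, a vanishing momentum lies between two momenta of opposite sign. Being indirect is therefore an open condition among orbits that are free in the future.

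For $y=(p,K)$ with $p\ne0$, let $T_y$ be the torus of all orbits with $(p_+,K_+)=y$. Let $\Omega$ be the set of $y$ for which $T_y$ contains an indirect orbit. This set is open and does not depend on the beam.

**Theorem 3.** Let $0<A<1$, assume (7), and put $K_c=\frac{10}{3}(1-A)^{-6}$.

(a) Every $y=(p,K)\in\Omega$ with $K\ge K_c$ is a limit of rainbow points. In no neighbourhood of $y$ does the cross section have a square integrable density.

(b) $\Omega$ contains the wedge $K\ge K_c$, $0<|p|\le(1-A)^2K/3$.

(c) Near any $y\notin\overline\Omega$ with $p\ne0$, the rainbow points form a closed set of measure zero, and $\sigma$ is smooth off this set.

(d) The rainbow points in (a) can be produced by orbits of level at most
$$\frac{21}{A}\left|\ln\frac K{K_{in}}\right|+\frac{108}{1-A}.$$
Conversely, every scattering orbit from $K_{in}$ to $K$ has level at least
$$\frac{1-A}{5A}\left|\ln\frac{1+K}{1+K_{in}}\right|-1 .$$

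Thus, in the half plane $K>K_c$, the closure of the rainbow set has the same interior as $\overline\Omega$.

*Proof.* The set $\Omega$ is mirror symmetric, and Theorem 2 treats $B$ and $\iota B$ alike. In Steps 1–5 we may therefore take $p>0$. In these steps $K\ge K_c$.

*Step 1: the wedge.* On the plane covering $T_y$, consider the function equal to $\max(z_0,-1)$ if $z_n>\frac12$ for all $n>0$, and to $-1$ otherwise. This is the time reversed analogue of $v$, and it is continuous by Lemma 3(ii). Hence $T_y$ contains orbits with $z_n>\frac12$ for $n>0$ and with either value $z_0=\pm\frac12$. They have $K_1\ge K-a\ge0.9K$.

By Lemma 3(ii), the orbit with $z_0=\frac12$ is direct and free in the past. If the orbit with $z_0=-\frac12$ is direct, Lemma 3(i) gives $p>K/(3\lambda^2)$. This proves (b).

*Step 2: the layers that reach $y$.* Let $y\in\Omega$. On a direct orbit of $T_y$, the position is negative in the far past, since otherwise the past momenta would all be at least $p$. So $p_-\ge0$ exists. By Lemma 1(ii),
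$$K/\lambda^2\le(K-a)/\lambda-a\le K_-\le\lambda(K+a)+a\le\lambda^2K .$$
In particular $K_-\ge k_{\min}$, and $z_n\to-\infty$ in the past as in Lemma 4.

The indirect orbits form a nonempty open subset of $T_y$. By Step 1, so do the direct orbits with $p_->0$. Since $T_y$ is connected, the remaining orbits, which are direct with $p_-=0$, form a nonempty compact set. By Lemma 3(ii), none of them has a kick at $z=\frac12$. For a sufficiently large fixed $M$ we can therefore represent them continuously by states with
$$z_0<-\tfrac12,\qquad z_M<\tfrac12<z_{M+1}.\tag{8}$$
Call this compact set of states $\Pi$, with angles taken modulo $2\pi$.

Choose a compact neighbourhood $\mathcal N$ of $\Pi$ on which (8) holds, $p_n>0$ for all $n\ge0$, and all orbits are free in the future. Then, for every $k$,
$$x\in\mathcal N\cap U(k),\quad S(x)=y\quad\Longrightarrow\quad x\in\Pi .\tag{9}$$
Let $k_*=\sup_\Pi K_-$. Choose $x_*\in\Pi$ such that $k_1=K_-(x_*)$ satisfies $k_1(1+A/20)>k_*$. Put $k_2=\lambda^5K$, so that $k_2/\lambda^2>k_*$.

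*Step 3: boundaries stay away from $y$.* Define a closed set of states and a continuous function on it by
$$E_N=\{x\text{ over }Q:\ z_1,\dots,z_{N-1}\ge\tfrac12,\ \iota x_N\in\mathcal N\},\qquad d(x)=|S(\iota x)-y| .$$
We claim that there are $r>0$ and $N_0$ with the following property. If $N\ge N_0$, $k\in[k_1,k_2]$, $x\in Y(k)\cap E_N$ and $d(x)\le r$, then $k\ne k_2$ and $x$ is an interior point of $E_N$.

Suppose not, and take counterexamples $x^N$ with $N\to\infty$, $d(x^N)\to0$ and actions converging to some $k$. By (4), their inequalities $z_j\ge\frac12$ are strict. For large $N$ they have $|z_0|<\frac12$, because on the $z_0$-faces $v_N=-1$ or $v_N\ge N$.

Lemmas 4 and 5 give limits $x\in Y(k)$ and $x'\in U(K_+(x))\cap\mathcal N$ with $S(x')=y$. By (9), $x'\in\Pi$. Hence $\iota x^N_N$ is eventually interior to $\mathcal N$, and $K_+(x)\le k_*$.

By (6), this last inequality excludes $k=k_2$. It also excludes both $\phi_0$-faces of $Q$, since $\sin\phi_0=1$ on them. So $x^N$ is not a counterexample for large $N$, and the claim follows.

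*Step 4: moving the layer.* Let $0<\varepsilon<r$. Apply Proposition 7(ii) to the window $Y(k_1)$, with $k'=k_1$ and target $x_*$. It gives an $N\ge N_0$ for which $Y(k_1)\cap E_N$ contains a point with $d<\varepsilon$. Fix this $N$ and put
$$D(k)=\min\big(\{r\}\cup\{d(x):x\in Y(k)\cap E_N\}\big).$$
By Lemma 4(i), $D$ is lower semicontinuous. Where $D<r$, the minimizers are interior to $E_N$, so Lemma 8 gives upper semicontinuity. Thus $D$ is continuous on $[k_1,k_2]$. Since $D(k_1)<\varepsilon$ and $D(k_2)=r$, there is a $k$ with $D(k)=\varepsilon$.

*Step 5: returning to the beam.* By Theorem 2, take beam windows $X_j\subset\iota B$ approaching this $Y(k)$. Their limit points lie in $Y(k)$. They also approximate a minimizer of $d$ on $Y(k)\cap E_N$, and this minimizer is interior to $E_N$. Therefore
$$\min_{X_j\cap E_N}d\longrightarrow\varepsilon .$$
The corresponding minimizers accumulate only at points of $Y(k)\cap E_N$ with $d=\varepsilon$. By Step 3 they are interior to $E_N$ for large $j$. They then lie over the interior of $Q$, and so are interior points of the beam window.

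Consequently $|S-y|$ has a *positive local minimum* on $B$, with value below $2\varepsilon$. At that point $S$ cannot be a local diffeomorphism, so $J=0$. This gives a rainbow point within $2\varepsilon$ of $y$, and proves the first assertion of (a).

The orbit turns once more after leaving the window, and $|\ln(k/K)|\le5\ln\lambda\le5A\lambda$. Theorem 2 therefore gives the upper bound in (d).

*Step 6: integrability.* Suppose that the cross section has a density $\sigma$ on an open set $O$ containing a rainbow point. The area formula gives
$$\int_O\sigma^2\,dy=\int_{S^{-1}O}\sigma\circ S\;d\chi\,d\psi\ \ge\ \int_{S^{-1}O}\frac{d\chi\,d\psi}{|J|}.$$
At a zero of the smooth function $J$, either $J$ vanishes simply along a curve, or it vanishes to at least second order. In two dimensions the last integral diverges in both cases. This completes (a).

*Step 7: outside $\overline\Omega$.* Take a closed disc around $y$ that avoids $\Omega$ and the line $p=0$. Its preimage in the incoming torus consists of direct orbits. On these the momentum first increases and then decreases, so $p_n\ge\min(p_{in},p_+)\ge c>0$ for all $n$. Limits of such orbits satisfy the same bound and are free in the future. The preimage is therefore compact.

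The rainbow points in the disc thus form a compact set, which has measure zero by Sard's theorem. Off this set, $\sigma$ is locally a finite sum of smooth terms. This proves (c).

*Step 8: the lower bound on the level.* An orbit of level $m$ consists of $m+1$ monotone runs, separated by at most $2m$ turning kicks. A single kick changes $\ln(1+K)$ by at most $\ln\lambda\le a$. By Lemma 1(ii), a run changes it by at most $3a$. The total change is at most $5a(m+1)$, which completes (d). ∎

## 5. Conclusions

For $A=0$ all outgoing flux lies on the line $\Delta L=0$. For every $0<A<1$ the rainbows are dense in a wedge, and as $A\to0$ these wedges exhaust the region $K>10/3$, $0<|p|<K/3$. The symmetric limit of the rainbow set is therefore discontinuous. For the value $L_m=6.23$ of [3] and the values of $A$ in the figure captions of [2], Theorem 3 covers $L_{out}\le2.68$ at $A=0.01$ and $L_{out}\le1.07$ at $A=0.07$.

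The results also attach a scale to the robustness argument of [2]. Stripes persist to levels of order $1/A$. By Theorem 3(d), this is exactly the order at which rainbows appear at a fixed $\Delta L\ne0$. We have not estimated the flux these rainbows carry, so their density is compatible with the separate caustics seen at finite resolution.

The thresholds are sufficient conditions and are not claimed to be optimal. Density for $K<K_c$, or for beams outside (7), remains open. The proof uses the dependence of the rotation frequency on $L$, so it does not cover the harmonic channel of [3], where that frequency is locally constant.
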